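\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\mathfrak R}
\newcommand{\cl}{\overline}

\begin{document}

\title[Definable components force o-minimality or arithmetic]
{A short proof that definable components force o-minimality or arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolich, Miller, Savatovsky and Thamrongthanyalak proved that if an expansion of $(\R,<,+)$ by Boolean combinations of open sets defines the path components, the components, or the quasicomponents of its definable sets, then it is o-minimal or defines a copy of arithmetic. We give a short proof whose only outside ingredient is the Baire category theorem. For path components we show that the hypothesis on the generating sets is unnecessary. We also give a short proof of their characterization of the expansions of $(\R,<,+,\Z)$ by sets of integer tuples that have definable components.
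\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\rr$ is an expansion of $(\R,<,+)$, and ``definable'' means definable in $\rr$ with parameters. The structure $\rr$ is \emph{o-minimal} if every definable subset of $\R$ is a finite union of points and intervals, or equivalently has finite boundary. It is \emph{PCC}, \emph{CC} or \emph{QCC} if, respectively, every path component, every connected component or every quasicomponent of every definable set is definable.

The following is the main theorem of Dolich, Miller, Savatovsky and Thamrongthanyalak \cite[Theorem 1.2]{DMST}.

\begin{theorem}\label{A}
Let $\rr$ be an expansion of $(\R,<,+)$ by Boolean combinations of open subsets of various $\R^n$. Suppose that $\rr$ is PCC, CC or QCC. Then either $\rr$ is o-minimal, or there is a strictly increasing $\sigma\colon\N\to\R$ that carries the graphs of addition and multiplication to definable sets. In the second case, in particular, $\{(\sigma(m),\sigma(n)):m\mid n\}$ is definable.
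\end{theorem}

\subsection*{The known proof}
The only earlier proof I know is the one in \cite{DMST}. It first obtains an infinite discrete definable set by quoting two results. One is the Dougherty--Miller theorem on definable Boolean combinations of open sets \cite{DM}. The other is an o-minimality theorem of Dolich, Miller and Steinhorn \cite{DMS}, which builds on Miller and Speissegger \cite{MS}. A case analysis then extracts a monotone sequence. Three geometric constructions follow: spirals in $\R^3$ define the sets $d\N$, a parity-dependent system of arcs in $\R^7$ defines addition, and a family of spirals in $\R^4$ defines divisibility. Multiplication comes from a theorem of J.~Robinson \cite{Rob}.

\subsection*{What is new}
Sections 2 and 3 prove Theorem~\ref{A} without any of these results.

\begin{itemize}
\item One set, given by the one-line formula \eqref{crossbar}, replaces the three geometric constructions. It turns the components of a graph into topological components, and so yields addition and multiplication directly. A reader willing to quote \cite{DM,DMS}, as \cite{DMST} does, needs only Section~2.
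\item Section 3 replaces those two quoted theorems by one induction. It uses no cell decomposition, dimension theory, uniform finiteness or elementary extensions.
\end{itemize}

For path components, Section 3 can be skipped altogether. A few more lines (Section~4) give the following stronger theorem, which appears to be new.

\begin{theorem}\label{B}
The conclusion of Theorem~\ref{A} holds for every PCC expansion of $(\R,<,+)$, with no hypothesis on the generating sets.
\end{theorem}

I do not know whether that hypothesis can also be dropped for CC or QCC.

Section 5 proves the other principal result of that paper \cite[Theorem 1.9]{DMST}. The original proof rests on a quantifier elimination for a theory with a floor function, which we avoid.

\begin{theorem}\label{C}
An expansion of $(\R,<,+,\Z)$ by subsets of various $\Z^n$ is PCC, CC or QCC if and only if it defines all arithmetic sets. In that case it has all three properties.
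\end{theorem}

\subsection*{Sources of ideas}
The idea of making a component carry out an iteration comes from \cite{DMST}. Defining arithmetic from successor by transitive closure is classical; see \cite{Av}. Gap lengths, as in Lemma~\ref{gaps}, are used in \cite{DMST}; compare also \cite[Proposition 5.1]{HNW}. The compact exhaustions and the fibrewise Baire argument of Section 3 descend from \cite{MS,DMS} and \cite[Theorem 4.1]{FHW}. Our ``tame'' sets are a definable version of Hausdorff's resolvable sets. The related notion of a strongly noiseless structure is studied in \cite{Wal,AG}. Section 5 combines the simple products of \cite{KTTT} with the adjacency graph used in \cite{DMST}.

\section{From components to arithmetic}

A nonempty, clopen, path connected subset of a space is at once a path component, a component and a quasicomponent. This lets us treat the three hypotheses together.

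A \emph{definable graph} consists of definable sets $V\subseteq\R^k$ and $E\subseteq V\times V$. Its \emph{classes} are the classes of the equivalence relation on $V$ generated by $E$.

\begin{lemma}\label{graph}
Suppose that $\rr$ is PCC, CC or QCC. If $(V,E)$ is a definable graph and $V$ is discrete, then every class is definable.
\end{lemma}

\begin{proof}
We may assume that $E$ contains the diagonal of $V$. Consider the definable set
\begin{equation}\label{crossbar}
X=\bigl(V\times\R^k\times\{0\}\bigr)\ \cup\ \bigl(E\times[0,1]\bigr)\ \cup\ \bigl(\R^k\times V\times\{1\}\bigr).
\end{equation}
Each vertex $u$ has a \emph{row} $\{u\}\times\R^k\times\{0\}$ and a \emph{column} $\R^k\times\{u\}\times\{1\}$. Each edge $(u,v)$ contributes a segment joining the row of $u$ to the column of $v$.

Label a point $(u,v,t)\in X$ by the class of $u$ if $t<1$, and by the class of $v$ if $t>0$. The two rules agree when $0<t<1$, since then $(u,v)\in E$. As $V$ is discrete, the label is locally constant. So the set $X_C$ of points labelled by a given class $C$ is clopen in $X$.

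The set $X_C$ consists of the rows, columns and segments of the vertices and edges in $C$. The loops join each row to the column of the same vertex, so $X_C$ is path connected. Hence $X_C$ is definable, and so is $C=\{u:(u,u,0)\in X_C\}$.
\end{proof}

\begin{lemma}\label{arith}
Suppose that $\rr$ is PCC, CC or QCC, and that $D\subseteq\R$ is definable and has order type $\omega$. Then the increasing enumeration $\sigma\colon\N\to D$ carries the graphs of addition and multiplication to definable sets.
\end{lemma}

\begin{proof}
Identify $\N$ with $D$ through $\sigma$; in this proof, arithmetic notation refers to $\N$. The successor function is definable from $<$, and $D^3$ is discrete. Consider the definable graph on $D^3$ that joins
\[
(a,b,c)\quad\text{to}\quad(a+1,\,b,\,c+1)\quad\text{and}\quad(a,\,b+1,\,c+1).
\]
Edges preserve $c-a-b$, and every $(a,b,a+b)$ can be reached from $(0,0,0)$. So the class of $(0,0,0)$ is the graph of addition, which is definable by Lemma~\ref{graph}. Therefore the graph that joins
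\[
(a,b,c)\quad\text{to}\quad(a+1,\,b,\,c+b)\quad\text{and}\quad(a,\,b+1,\,c+a)
\]
is also definable. Its edges preserve $c-ab$, and every $(a,b,ab)$ can be reached from $(0,0,0)$. So multiplication is definable too.
\end{proof}

\begin{lemma}\label{gaps}
If some infinite nowhere dense $A\subseteq\R$ is definable, then so is some subset of $\R$ of order type $\omega$.
\end{lemma}

\begin{proof}
Call the bounded components of $\R\setminus\cl A$ \emph{gaps}. They form a definable family of intervals. There are infinitely many, since one lies between any two points of $A$.

Suppose that for some $\varepsilon>0$ infinitely many gaps have length at least $\varepsilon$. Their left endpoints form an infinite $\varepsilon$-separated set $L$. Then $L\cap[0,\infty)$ or $(-L)\cap[0,\infty)$ has order type $\omega$. If there is no such $\varepsilon$, the set of negatives of gap lengths has order type $\omega$.
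\end{proof}

\section{The o-minimal alternative}

By Lemmas~\ref{arith} and~\ref{gaps}, to prove Theorem~\ref{A} we may assume the following, and we do so throughout this section:
\begin{equation}\tag{H}
\text{every nowhere dense definable subset of $\R$ is finite.}
\end{equation}

\begin{lemma}\label{chain}
If $(A_t)_{t>0}$ is an increasing or decreasing definable family of finite sets, then its union is finite.
\end{lemma}

\begin{proof}
The points $t$ at which the family is not locally constant form a definable set. They are the jumps of the monotone integer-valued function $t\mapsto|A_t|$, so this set is nowhere dense. By (H) it is finite. Hence there are only finitely many distinct sets $A_t$.
\end{proof}

A \emph{box} is a product of nonempty open intervals. Call a set $X\subseteq\R^n$, definable or not, \emph{tame} if for every nonempty definable $F\subseteq\R^n$ there is a box $B$ such that $B\cap F$ is nonempty and is either contained in $X$ or disjoint from $X$. Write $X^\circ$ for the interior of $X$ relative to $\cl X$. We need three elementary facts.

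\begin{enumerate}
\item[(a)] \emph{Open sets are tame. Tameness is preserved by Boolean operations, and by preimages under continuous definable maps $f\colon\R^k\to\R^n$.}

Open sets and complements are immediate. For $X\cap X'$, choose $B$ for $X$ and $F$, then choose $B'$ for $X'$ and $B\cap F$, and use $B\cap B'$. For $f^{-1}(X)$, choose $B$ for $X$ and $f(F)$, and use any box inside $f^{-1}(B)$ that meets $F$.

\smallskip
\item[(b)] \emph{If $X$ is definable and tame, then $X^\circ$ is dense in $X$.}

Given a box $U$ meeting $X$, apply the definition to $F=U\cap\cl X$. The resulting nonempty open subset of $\cl X$ cannot be disjoint from $X$, so it lies in $U\cap X^\circ$.

\smallskip
\item[(c)] \emph{If a nonempty definable tame set $P$ is a countable union of tame sets $T_i$, then $\emptyset\ne U\cap P\subseteq T_i$ for some $i$ and some box $U$.}

By (b), $P$ contains a nonempty open subset of the complete metric space $\cl P$. By the Baire category theorem, some $T_i$ is dense in $U_0\cap P$ for some box $U_0$ meeting $P$. Apply the tameness of $T_i$ to $F=U_0\cap P$.
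\end{enumerate}

\begin{lemma}\label{proj}
Let $\pi\colon\R^n\times\R^m\to\R^n$ be the projection. If $X\subseteq\R^n\times\R^m$ is definable and tame, then $\pi X$ is tame.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $m$ at once. The case $n=0$ is trivial. Let $n\geq1$, and let $F\subseteq\R^n$ be nonempty and definable. Replacing $X$ by $X\cap\pi^{-1}(\cl F)$, we may assume that $\pi X\subseteq\cl F$. If $\pi X$ is not dense in $\cl F$, then some box meets $F$ and misses $\pi X$, and we are done. So assume that it is dense. By (b), $Y=\pi(X^\circ)$ is then dense in $\cl F$ as well.

For $r,s>0$, using the maximum norm, put
\[
K^{r,s}=\pi\bigl\{p\in\cl X:\ \|p\|\le r,\ \text{and}\ \|p-q\|\ge s\ \text{for all}\ q\in\cl X\setminus X\bigr\}.
\]
This is a definable family of compact sets, increasing in $r$ and decreasing in $s$, with union $Y$. It suffices to find $r$, $s$ and a box $B$ such that
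\begin{equation}\label{goal}
\emptyset\ne B\cap Y\subseteq K^{r,s},
\end{equation}
for then $\emptyset\neq B\cap F\subseteq\cl{B\cap Y}\subseteq K^{r,s}\subseteq\pi X$.

For $x\in\R^{n-1}$, let $Y_x$ and $K^{r,s}_x$ denote the fibres over $x$; they are subsets of $\R$. Put $P=\{x:Y_x\ne\emptyset\}$. For rational $r,s>0$ and a nonempty open interval $J$ with rational endpoints, let $T(r,s,J)=T_1\cup(T_2\setminus T_3)$, where
\[
T_1=\{x:J\subseteq K^{r,s}_x\},\qquad
T_2=\{x:J\cap K^{r,s}_x\ne\emptyset\},\qquad
T_3=\{x:|J\cap Y_x|\ge2\}.
\]
Directly from this definition,
\begin{equation}\label{fibre}
\emptyset\ne J\cap Y_x\subseteq K^{r,s}_x\qquad\text{for all }x\in T(r,s,J).
\end{equation}

\emph{The sets $P$ and $T(r,s,J)$ are tame.} The set $T_1$ is closed. The sets $P$, $T_2$ and $T_3$ are, respectively, the projections to $\R^{n-1}$ of $X^\circ$, of $K^{r,s}\cap(\R^{n-1}\times J)$, and of
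\[
\{(x,y,z,y',z'):\ (x,y,z),(x,y',z')\in X^\circ,\ \ y,y'\in J,\ \ y<y'\}.
\]
Each of these three definable sets is the intersection of an open set and a closed set, hence is tame. The claim follows from the induction hypothesis and (a).

\emph{The sets $T(r,s,J)$ have union $P$.} They lie in $P$ by \eqref{fibre}. Let $x\in P$. If some $K^{r,s}_x$ has interior, then by monotonicity we may take $r,s$ rational, and $x\in T_1$ for a suitable $J$. Otherwise every $K^{r,s}_x$ is finite by (H). Lemma~\ref{chain}, applied first in $s$ and then in $r$, shows that $Y_x$ is finite. Choose $J$ containing exactly one point of $Y_x$, and rational $r,s$ such that this point lies in $K^{r,s}_x$. Then $x\in T_2\setminus T_3$.

By (c), there are $r,s,J$ and a box $U$ with $\emptyset\ne U\cap P\subseteq T(r,s,J)$. By \eqref{fibre}, the box $B=U\times J$ satisfies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
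If (H) fails, apply Lemmas~\ref{gaps} and~\ref{arith}. Suppose that (H) holds, and regard $+$ as a ternary relation. All basic relations of $\rr$, including equality, are Boolean combinations of open sets. By (a), Lemma~\ref{proj} and induction on formulas, every definable set is tame.

So if $A\subseteq\R$ is definable, then every nonempty open interval has a nonempty open subinterval contained in $A$ or disjoint from $A$. The boundary of $A$ is therefore nowhere dense, and hence finite by (H). Thus $\rr$ is o-minimal.
\end{proof}

\section{Path components: arbitrary expansions}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\rr$ be PCC. First we observe that Lemma~\ref{graph} remains true with ``$V$ is discrete'' weakened to ``every path in $V$ is constant''. Consider a path in the set \eqref{crossbar}, with coordinates $(u,v,t)$. Wherever $t<1$, the coordinate $u$ stays in $V$ and so is locally constant. The same holds for $v$ wherever $t>0$. Thus the label is constant along every path. The path connected set $X_C$ is therefore a path component, and $C$ is definable as before.

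Suppose that $\rr$ is not o-minimal, and let $A\subseteq\R$ be definable with infinite boundary. By Lemma~\ref{arith}, it suffices to define a set of order type $\omega$. If the boundary is nowhere dense, use Lemma~\ref{gaps}. Otherwise, after a translation, the boundary contains $(0,c]$ for some $c>0$.

Let $V\subseteq\R^2$ be the graph of the indicator function of $A$ restricted to $(0,c]$. This function is not constant on any nondegenerate interval, so every path in $V$ is constant. For each $x\in(0,c]$, join the point of $V$ above $x$ to the point above $x/2$. The class of the point above $c$ is definable, and it projects onto $\{2^{-n}c:n\in\N\}$. The negative of this set has order type $\omega$.
\end{proof}

\section{Expansions by sets of integer tuples}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\rr$ be such an expansion. If it is PCC, CC or QCC, then Lemma~\ref{arith} with $D=\N$ shows that it defines all arithmetic sets. Conversely, suppose that it defines all arithmetic sets.

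By a \emph{polyhedron} we mean the solution set of finitely many strict or weak linear inequalities with integer coefficients and real constant terms. Polyhedra are definable and convex. Their finite unions are closed under Boolean operations and, by Fourier--Motzkin elimination, under coordinate projections.

Call a subset of $\R^n$ \emph{split} if it is a finite union of sets $A+S$, where $A\subseteq\Z^n$ is definable and $S\subseteq[0,1)^n$ is a polyhedron. When $\R^n$ is identified with $\Z^n\times[0,1)^n$, the set $A+S$ becomes the rectangle $A\times S$. So split sets are closed under Boolean operations, products, permutations of coordinates and projections. The line $\R$, points, equality and the given subsets of $\Z^n$ are split. So are order and addition, because for $a,b,c\in\Z$ and $u,v,w\in[0,1)$,
\begin{align*}
a+u<b+v&\iff a<b\ \text{ or }\ (a=b\text{ and }u<v),\\
(a+u)+(b+v)=c+w&\iff a+b+e=c\ \text{ and }\ u+v=w+e\ \text{ for some }e\in\{0,1\}.
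\end{align*}
Hence every definable set is split.

Let $X=\bigcup_{i=1}^k(A_i+S_i)$ be such a set, with each $S_i$ nonempty. The pieces $P_{(a,i)}=a+S_i$, for $a\in A_i$, form a locally finite definable family indexed by a definable set $V\subseteq\Z^{n+1}$. Join $v$ to $w$ when there is a point $p\in P_v\cap\cl{P_w}$. In that case $P_v\cup P_w$ is path connected, since the segment from $p$ to any point of $P_w$ lies in $\{p\}\cup P_w$.

Thus for each class $C$ of this definable graph, $X_C=\bigcup_{v\in C}P_v$ is path connected. The sets $X_C$ partition $X$. They are open in $X$, because every point has a neighbourhood that meets only pieces whose closures contain that point. So they are clopen, and they are exactly the path components, the components and the quasicomponents of $X$.

Finally, arithmetic on $\Z$ is definable, so G\"odel coding lets us quantify over finite sequences in $\Z^{n+1}$, and hence over finite walks in the graph. Therefore each class $C$ is definable, and so is $X_C$.
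\end{proof}

\end{document}
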